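# The L log L threshold for SPDEs driven by cylindrical martingale-valued measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear stochastic evolution equations in a Hilbert space, with an arbitrary $C_0$-semigroup and an arbitrary cylindrical orthogonal martingale-valued measure. The noise may jump and need not have a quadratic variation. We prove existence and uniqueness when the Lipschitz rate is random and almost surely in $L\log L$ as a function of time. If the additive part of the noise satisfies the same condition, the solution is càdlàg. For each semigroup, $L\log^\beta L$ suffices for some $\beta<1$. For each $\beta<1$, both conclusions fail for some analytic semigroup. The main tool is a new maximal inequality for stochastic convolutions.

## 1. Introduction

Let $S$ be a $C_0$-semigroup with generator $A$ on a real separable Hilbert space $G$. Fix $T>0$ and an atomless probability measure $m$ on $[0,T]$ with full support; the main case is $m=dt/T$. We consider

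$$
dX_t=AX_t\,dt+B(t,X_t)\,m(dt)+\int_U F(t,u,X_t)\,M(dt,du), \tag{1}
$$

where $M$ is a cylindrical orthogonal martingale-valued measure.

Filtrations satisfy the usual conditions. Martingales are càdlàg and start at $0$. For a locally square-integrable $G$-valued martingale $N$, we write $\langle N\rangle$ for its scalar predictable bracket and put

$$
(S\diamond N)_t=\int_{(0,t]}S(t-s)\,dN_s .
$$

### 1.1 Previous results

Cambronero, Campos, Fonseca-Mora and Mena [1] constructed the integral in (1). They assume that $M$ has a quadratic variation $\langle\!\langle M\rangle\!\rangle$ of finite mass and satisfies a "sequential boundedness property". Their Theorem 7.8 gives a unique mild solution when $X_0\in L^2$ and the Lipschitz constants are deterministic. It gives no path regularity. In [2] they obtain càdlàg paths for quasi-contraction semigroups, through an inequality of Kotelenez type [5].

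For arbitrary semigroups, the best results on paths concern Brownian convolutions, where $dN=g\,dW$. See [3, 6] for surveys.

* Da Prato, Kwapień and Zabczyk [4] give continuity when $g\in L^q(0,T)$ almost surely for some $q>2$.
* Veraar and van Winden [3] recently settled the endpoint problem by showing that $g\in L^\infty(\Omega;L^2(0,T))$ does not suffice.
* They also proved continuity under the deterministic envelope condition $g\in L^2(0,T;L^\infty(\Omega))$.

We locate the threshold between $L^2$ and $L^q$ on the logarithmic scale and allow jumps. We show that the same threshold governs the solvability of (1).

### 1.2 Results

Put

$$
K=\sup_{t\le T}\|S(t)\|,\qquad \beta_K=\log_2\Big(2-\frac1{26K^2}\Big)<1 .
$$

For $0\le\beta\le1$ let

$$
\Phi(x)=x\log^\beta(e+x),\qquad \|f\|_\Phi=\inf\Big\{c>0:\int\Phi(|f|/c)\,dm\le1\Big\}.
$$

The function $\Phi$ is convex, $\Phi(x)\ge x$, and $\Phi(2x)\le4\Phi(x)$. Hence $\|f\|_{L^1(m)}\le\|f\|_\Phi$, and $\|f\|_\Phi<\infty$ exactly when $\int\Phi(|f|)\,dm<\infty$. Dominated convergence holds for this norm. In particular, $t\mapsto\|f1_{[0,t]}\|_\Phi$ is continuous if $\|f\|_\Phi<\infty$.

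In Section 2 we attach to every $M$ a predictable random measure $\nu$ on $(0,T]\times U$ and a class of Hilbert–Schmidt valued integrands $\Psi$, with

$$
\langle\Psi\cdot M\rangle_t=\int_{(0,t]\times U}\|\Psi\|^2\,d\nu . \tag{2}
$$

In the setting of [1] one may take $\nu=\langle\!\langle M\rangle\!\rangle$, and our $F$ is then their $F\circ Q_M^{1/2}$.

**Hypothesis (L).** The coefficients are jointly measurable and predictable in $(\omega,t)$, and $F(\cdot,x)$ is an integrand for each $x\in G$. There is a predictable $\ell\ge1$ such that, almost surely:

* $\|B(t,x)-B(t,y)\|\le\ell_t\|x-y\|$ for all $t,x,y$;
* for all continuous paths $x,y:[0,T]\to G$,
$$
\int\|F(t,u,x_t)-F(t,u,y_t)\|^2\,\nu(dt,du)\le\int\ell_t\|x_t-y_t\|^2\,m(dt);
$$
* $\Xi:=\big(\int\|B(t,0)\|\,dm\big)^2+\int\|F(t,u,0)\|^2\,d\nu<\infty$.

For predictable $X$ with $\int\ell\|X\|^2dm<\infty$ a.s., put

$$
\Theta(X)_t=S(t)X_0+\int_0^tS(t-s)B(s,X_s)\,m(ds)+\big(S\diamond(F(X)\cdot M)\big)_t .
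$$

Such an $X$ is a *mild solution* if $X_t=\Theta(X)_t$ a.s. for $m$-almost every $t$. We identify solutions that agree $\mathbb P\otimes m$-a.e. The process $\Theta(X)$ depends only on this equivalence class and defines the solution at every time. Statements about versions refer to $\Theta(X)$.

**Theorem 1.** *Let $\beta_K<\beta\le1$; the choice $\beta=1$ is allowed for every semigroup. Let $M$ be any cylindrical orthogonal martingale-valued measure and $X_0$ any $\mathcal F_0$-measurable initial value. Assume (L), with $\|\ell\|_\Phi<\infty$ almost surely.*

*(a) Equation (1) has exactly one mild solution.*

*(b) Suppose also that, almost surely, $\int_{E\times U}\|F(t,u,0)\|^2d\nu\le\int_E\ell\,dm$ for all Borel $E\subset(0,T]$. Then the solution has a càdlàg version.*

*(c) If $\|\ell\|_\Phi\le c$ almost surely, then*
$$
\mathbb E\int\ell\|X\|^2dm\le C\,\mathbb E(\|X_0\|^2+\Xi).
$$
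*Under the assumption of (b), also $\mathbb E\sup_t\|X_t\|^2\le C\,\mathbb E(1+\|X_0\|^2+\Xi)$. Here $C=C(K,\beta,c)$.*

The hypotheses of [1, Theorem 7.8] are the special case in which $m=dt/T$, $\ell$ is constant, $\Xi$ is bounded, $X_0\in L^2$, and $M$ satisfies the extra assumptions listed above. Part (b) removes the quasi-contractivity assumed in [2]. Its condition on $F(\cdot,0)$ cannot be dropped, by Theorem 3 below.

Theorem 1 rests on three inequalities.

**Theorem 2.** *Let $\beta_K<\beta\le1$, let $N$ be a locally square-integrable $G$-valued martingale, and put $Y=S\diamond N$. The constants below depend only on $K$, $\beta$ and, where indicated, $p$.*

*(i) For all $t_1,\dots,t_n\in[0,T]$,*
$$
\mathbb E\max_{i\le n}\|Y_{t_i}\|^2\le C\log^{\beta_K}(en)\,\mathbb E\langle N\rangle_T .
$$

*(ii) For every measurable process $w\ge0$ with $\|w\|_\Phi\le1$ almost surely,*
$$
\mathbb E\int w\|Y\|^2\,dm\le C\,\mathbb E\langle N\rangle_T .
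$$

*(iii) Suppose $d\langle N\rangle=\rho\,dm$, with $\rho$ predictable and $\|\rho\|_\Phi<\infty$ almost surely. Then $Y$ has a càdlàg version for which $Y-N$ is continuous, and for $0<p<\infty$,*
$$
\mathbb E\sup_{t\le T}\|Y_t\|^p\le C_p\Big(\mathbb E\|\rho\|_\Phi^{p/2}+\mathbb E\sup_{t\le T}\|\Delta N_t\|^p\Big).
$$
*In particular, $\mathbb E\sup_t\|Y_t\|^2\le C\,\mathbb E\|\rho\|_\Phi$.*

For Brownian convolutions, (iii) gives continuity for every semigroup as soon as
$$
\int_0^T\|g_t\|^2\log(e+\|g_t\|)\,dt<\infty\quad\text{a.s.}
$$
This contains the continuity criterion of [4]. The criterion of [3] follows by taking $m(dt)$ proportional to $(1+\|g_t\|_{L^\infty(\Omega)}^2)\,dt$. Combined with the Lévy–Itô decomposition, (iii) also shows that the convolution of any $C_0$-semigroup with any $G$-valued Lévy process has a càdlàg version.

**Theorem 3 (sharpness).** *For every $0\le\beta<1$, both (a) and (b) of Theorem 1 fail for some analytic semigroup. This happens with $M$ a real Brownian motion, $m$ Lebesgue measure on $[0,1]$, and $\|\ell\|_\Phi$ and $\Xi$ bounded. In the first case there is no solution. In the second, every version of the solution is almost surely unbounded.*

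Thus $1$ is the least exponent that works for all semigroups. We do not claim that $\beta_K$ is optimal for a given $K$.

## 2. Integration without a quadratic variation

We use the setting of [1, Definition 4.1]. The space $U$ is Lusin, and $\mathcal A$ is a ring of Borel sets containing $\mathcal B(U_n)$ for some $U_n\uparrow U$. The index space $H$ is a separable Banach space. For $D\in\mathcal A$, the map $h\mapsto M(\cdot,D)h$ is bounded and linear from $H$ into the real square-integrable martingales. For each $h$, $M(\cdot,\cdot)h$ is a martingale measure.

Orthogonality means that $\langle M(D)h,M(D')h'\rangle=0$ for disjoint $D,D'$ and **all** $h,h'$. In [1] this is written only for $h=h'$, but the proof of the Itô isometry there uses all pairs. This is necessary. For a planar Brownian motion $W$ and a right-angle rotation $O$, the choice $M(\{1\})=W$, $M(\{2\})=OW$ satisfies the condition for $h=h'$ and violates the isometry.

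From [1, Lemma 5.1] we take the intensity measures $\nu_h$. These are predictable random measures with $\nu_h((0,t]\times D)=\langle M(D)h\rangle_t$.

Equip $\Omega\times(0,T]\times U$ with $\mathcal P\otimes\mathcal B(U)$, where $\mathcal P$ is the predictable $\sigma$-algebra. A *rectangle* is a set $\Omega_0\times(s,t]\times D$ with $\Omega_0\in\mathcal F_s$ and $D\in\mathcal A$. The Doléans measure of a predictable random measure $\nu$ is $\mu(E)=\mathbb E\int1_E\,d\nu$.

A *factorization* of $M$ consists of:

* a predictable random measure $\nu$, almost surely finite on $(0,T]\times D$ for each $D\in\mathcal A$;
* a separable Hilbert space $\mathcal K$;
* a linear map $R:H\to L^0(\mu;\mathcal K)$ such that $\nu_h=\|Rh\|^2\nu$ a.s. for each $h$.

In the setting of [1], $(\langle\!\langle M\rangle\!\rangle,H,Q_M^{1/2})$ is a factorization.

Fix a dense sequence $(h_j)$ in the unit sphere of $H$, and versions of the $Rh_j$. Let $\Pi(\omega,t,u)$ be the orthogonal projection onto the closed span of the vectors $Rh_j(\omega,t,u)$. An *integrand* is a measurable map $\Psi$ into the Hilbert–Schmidt operators $\mathcal K\to G$ with $\Psi=\Psi\Pi$. This normalization follows ideas of [7, 8].

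**Proposition 4.** *Every $M$ has a factorization. For any factorization the following hold.*

*(i) If $\Psi$ is an integrand and $\int\|\Psi\|^2d\nu<\infty$ a.s., then $\Psi\cdot M$ is defined as a locally square-integrable martingale satisfying (2). This integral extends that of [1].*

*(ii) The random measure $\eta=(\sup_j\|Rh_j\|^2)\,\nu$ is the least one that dominates each $\nu_h$, $\|h\|=1$, almost surely. Hence $M$ has a quadratic variation on $[0,T]$ in the sense of [1] if and only if $\eta((0,T]\times D)<\infty$ a.s. for each $D\in\mathcal A$. It is then unique and equals $\eta$. Sequential boundedness is not needed.*

*Proof.* Put $\nu=\sum_j2^{-j}\nu_{h_j}$, and let $\mu_h$ be the Doléans measure of $\nu_h$. On $E_n=\Omega\times(0,T]\times U_n$ we have $\mu_h(E_n)\le c_n\|h\|^2$.

The signed measures $\mu_{h,h'}=\frac14(\mu_{h+h'}-\mu_{h-h'})$ on $E_n$ are bilinear in $(h,h')$, because they are so on rectangles. Hence $h\mapsto\mu_h(E)^{1/2}$ is a continuous seminorm for each measurable $E\subset E_n$. It follows that $\mu_h\ll\mu$ for every $h$.

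Choose an algebraic basis $(f_i)$ of the span of the $h_j$. Testing on rational vectors shows that the matrix $(d\mu_{f_i,f_k}/d\mu)_{i,k}$ is positive semidefinite $\mu$-a.e. The Cholesky recursion gives measurable $\ell^2$-valued functions $Rf_i$ with this Gram matrix. Extend $R$ by linearity, and then by continuity in each $L^2(E_n,\mu;\ell^2)$. Then $\mu_h=\|Rh\|^2\mu$. Predictable random measures are determined by their Doléans measures, so this is a factorization.

(i) For a rectangle $E=\Omega_0\times(s,t]\times D$, put
$$
\mathcal J(1_ERh)=1_{\Omega_0}\big(M(t\wedge\cdot,D)-M(s\wedge\cdot,D)\big)h .
$$
Orthogonality and polarization give
$$
\mathbb E\big[\mathcal J(1_ERh)_T\,\mathcal J(1_{E'}Rh')_T\big]=\int_{E\cap E'}(Rh,Rh')\,d\mu .
$$
So $\mathcal J$ extends to an isometry on the closed span $\mathcal L\subset L^2(\mu;\mathcal K)$ of the functions $1_ERh$. A function $f$ is orthogonal to $\mathcal L$ exactly when $(f,Rh_j)=0$ a.e. for all $j$. Thus $\mathcal L=\{f:\Pi f=f\}$.

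By density, multiplying $f$ by $1_{\Omega_0\times(s,t]}$ corresponds to integrating this indicator against $\mathcal Jf$. The isometry therefore gives $\langle\mathcal Jf\rangle_t=\int_{(0,t]\times U}\|f\|^2d\nu$.

If $\int\|\Psi\|^2d\mu<\infty$, define $\Psi\cdot M=\sum_i\mathcal J(\Psi^*g_i)g_i$, where $(g_i)$ is an orthonormal basis of $G$. This satisfies (2) and agrees with [1] on simple integrands. In general, the right side of (2) is predictable and càdlàg, hence locally bounded, and we localize.

(ii) Let $\|h\|=1$ and $h_{j_k}\to h$. Then $Rh_{j_k}\to Rh$ in each $L^2(E_n,\mu;\mathcal K)$. So $\|Rh\|\le\sup_j\|Rh_j\|$ $\mu$-a.e., and $\nu_h\le\eta$ a.s.

Conversely, a measure that dominates every $\|Rh_j\|^2\nu$ dominates $(\max_{j\le n}\|Rh_j\|^2)\nu$: partition the space according to the maximizing index. Now let $n\to\infty$. ∎

## 3. The maximum over finitely many times

We first record a form of Burkholder's good-$\lambda$ argument [9].

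**Lemma 5.** *Let $Z$ be a square-integrable martingale on $[0,T]$ with values in a separable Banach space. Let $V$ be continuous, adapted and nondecreasing, with $V_0=0$. Suppose that*
$$
\mathbb E\|Z_\tau-Z_\sigma\|^2\le c\,\mathbb P(\sigma<\tau)
$$
*for all $c>0$ and all stopping times $\sigma\le\tau$ such that $V_\tau\le c$ on $\{\sigma<\tau\}$. Then, for $0<p<\infty$,*
$$
\mathbb E\sup_t\|Z_t\|^p\le C_p\big(\mathbb EV_T^{p/2}+\mathbb E\sup_t\|\Delta Z_t\|^p\big).
$$

*Proof.* Write $Z^*=\sup_t\|Z_t\|$. For $\lambda,\varepsilon>0$, take
$$
\sigma=\inf\{t:\|Z_t\|>\lambda\}\wedge T,\qquad \tau=\sigma\vee\big(\inf\{t:V_t>\varepsilon^2\lambda^2\}\wedge T\big).
$$
On $\{\sigma<\tau\}$ we have $V_\tau\le\varepsilon^2\lambda^2$ and $Z^*>\lambda$. Consider the event
$$
\{Z^*>3\lambda,\ V_T\le\varepsilon^2\lambda^2,\ \sup_t\|\Delta Z_t\|\le\lambda\}.
$$
On it, $\sup_{\sigma\le t\le\tau}\|Z_t-Z_\sigma\|>\lambda$. By Doob's inequality, its probability is at most $\varepsilon^2\mathbb P(Z^*>\lambda)$. Integrating against $p\lambda^{p-1}d\lambda$ over $(0,n)$ gives
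$$
(3^{-p}-\varepsilon^2)\,\mathbb E(Z^*\wedge n)^p\le\varepsilon^{-p}\,\mathbb EV_T^{p/2}+\mathbb E\sup_t\|\Delta Z_t\|^p .
$$
Choose $\varepsilon$ small and let $n\to\infty$. ∎

In both applications, $Z$ is a finite family of integrals of deterministic integrands against a martingale $N$. Under $\mathbb P(\cdot\mid\sigma<\tau)$, the process $N^\tau-N^\sigma$ is an $(\mathcal F_{t\vee\sigma})$-martingale, with unchanged bracket and integrals. So the hypothesis of Lemma 5 follows once the implication
$$
V_T\le c\ \text{ a.s.}\quad\Longrightarrow\quad\mathbb E\|Z_T\|^2\le c
$$
is known for all such martingales on all filtered spaces.

We also need two standard facts.

First, let $\xi$ be a continuous $G$-valued martingale with $\langle\xi\rangle\le v$, and put $\xi^*=\sup_t\|\xi_t\|$. By Itô's formula, $\cosh(a\|\xi\|)e^{-a^2\langle\xi\rangle/2}$ is a supermartingale; compare [11]. Hence $\mathbb P(\xi^*\ge x\mid\mathcal F_0)\le2e^{-x^2/(2v)}$, and so
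$$
\mathbb E[(\xi^*)^4\mid\mathcal F_0]\le16v^2,\qquad \mathbb E[e^{(\xi^*)^2/(4v)}\mid\mathcal F_0]\le3 . \tag{3}
$$

Second, let $p_r\ge0$ have partial sums $\pi_r=\sum_{k\le r}p_k\le1$. Then, omitting terms with $p_r=0$,
$$
\sum_rp_r\Big(\frac1{\pi_r}\sum_{k\le r}p_k\psi_k\Big)^2\le4\sum_kp_k\psi_k^2,\qquad \sum_rp_r\pi_r^{-1/2}\le2 . \tag{4}
$$
The first inequality is Hardy's, a special case of Doob's $L^2$ inequality. The second follows from $p_r\pi_r^{-1/2}\le2(\sqrt{\pi_r}-\sqrt{\pi_{r-1}})$.

The next lemma is the core of the paper. We evaluate the convolution at its maximizing time and show that the contributions of two consecutive pieces of the noise cannot be almost parallel in $L^2(\Omega;G)$ unless they are small. We then iterate, as in the Gurariĭ–James estimates for bases [10]. We write $\|\cdot\|_2$ for $L^2(\Omega)$ norms.

**Lemma 6.** *Let $0\le t_1\le\dots\le t_n\le T$, and put $S_{rk}=S(t_r-t_k)$ for $k\le r$. Let $N$ be a continuous $G$-valued martingale on $[0,n]$ with $\langle N\rangle_n\le1$. Define*
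$$
Z_t(r)=\int_0^{t\wedge r}S_{r,\lceil s\rceil}\,dN_s,\qquad r=1,\dots,n .
$$
*Then $\mathbb E\max_r\|Z_n(r)\|^2\le CK^2\log^{\beta_K}(en)$, with $C$ absolute.*

*Proof.* Let $r_*$ be the first index at which $\|Z_n(r)\|$ is maximal. Put $\sigma_0=0$ and
$$
\sigma_q=\inf\{t:\langle N\rangle_t>q\}\wedge n,\qquad 0<q\le1 .
$$
For a dyadic interval $I=(q,q']\subset(0,1]$, set
$$
Z_I(r)=Z_{\sigma_{q'}}(r)-Z_{\sigma_q}(r),\qquad u_I=Z_I(r_*).
$$
Between $\sigma_q$ and $\sigma_{q'}$, the bracket of $Z(r)$ increases by at most $K^2|I|$. Since $\sigma_1=n$, we must bound $\|u_{(0,1]}\|_2^2$.

*Step 1: two consecutive pieces.* Let $I_-$ and $I_+$ be the left and right halves of $I$. Let $\sigma$ and $\sigma'$ be the stopping times attached to the midpoint and the right endpoint of $I$. Put
$$
x=u_{I_-}1_{\{r_*>\sigma\}},\qquad y=u_{I_+}.
$$
Since $y=0$ on $\{r_*\le\sigma\}$, we have $(u_{I_-},u_{I_+})=(x,y)$. We claim that
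$$
\|x\|_2\le2K\|x-y\|_2+3K|I|^{1/2}. \tag{5}
$$

The semigroup law gives $S_{rk}Z_t(k)=Z_{t\wedge k}(r)$ for $k\le r$. Hence, on the event $E_r=\{\sigma<r_*\le r\}$,
$$
S_{r,r_*}x=Z_{I_-}(r),\qquad S_{r,r_*}y=Z_{\sigma'\wedge r_*}(r)-Z_\sigma(r).
$$
Put $\zeta_r=\sup_{\sigma\le t\le\sigma'}\|Z_t(r)-Z_\sigma(r)\|$. Then
$$
\|Z_{I_-}(r)\|\le K\|x-y\|+\zeta_r\qquad\text{on }E_r . \tag{6}
$$

Define $\mathcal F_\sigma$-measurable variables $p_k$ and $\psi_k$ by
$$
p_k=\mathbb P(r_*=k>\sigma\mid\mathcal F_\sigma),\qquad p_k\psi_k=\mathbb E\big[\|x-y\|1_{\{r_*=k>\sigma\}}\mid\mathcal F_\sigma\big],
$$
with $\psi_k=0$ where $p_k=0$. Then $\pi_r=\sum_{k\le r}p_k$ equals $\mathbb P(E_r\mid\mathcal F_\sigma)$.

The left side of (6) is $\mathcal F_\sigma$-measurable. Multiply (6) by $1_{E_r}$ and take conditional expectations. By Hölder's inequality and (3),
$$
\mathbb E[\zeta_r1_{E_r}\mid\mathcal F_\sigma]\le2K|I|^{1/2}\pi_r^{3/4}.
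$$
Where $\pi_r>0$, we obtain
$$
\|Z_{I_-}(r)\|\le\frac K{\pi_r}\sum_{k\le r}p_k\psi_k+2K|I|^{1/2}\pi_r^{-1/4}. \tag{7}
$$
Moreover,
$$
\sum_rp_r\|Z_{I_-}(r)\|^2=\mathbb E[\|x\|^2\mid\mathcal F_\sigma],\qquad \sum_kp_k\psi_k^2\le\mathbb E[\|x-y\|^2\mid\mathcal F_\sigma].
$$
Take the norm $(\mathbb E\sum_rp_r|\cdot|^2)^{1/2}$ in (7) and use (4). This proves (5).

*Step 2: iteration.* Since $K\ge1$, (5) gives $\|y\|_2\le3K\|x-y\|_2+3K|I|^{1/2}$. Therefore
$$
\|x\|_2^2+\|y\|_2^2\le26K^2\|x-y\|_2^2+36K^2|I| .
$$
With $\delta=1/(26K^2)$, this yields
$$
2\,\mathbb E(x,y)=\|x\|_2^2+\|y\|_2^2-\|x-y\|_2^2\le(1-\delta)(\|x\|_2^2+\|y\|_2^2)+2|I| .
$$
As $u_I=u_{I_-}+u_{I_+}$, we conclude that
$$
\|u_I\|_2^2\le(2-\delta)\big(\|u_{I_-}\|_2^2+\|u_{I_+}\|_2^2\big)+2|I| .
$$
Put $a_l=\sum_{|I|=2^{-l}}\|u_I\|_2^2$. Then $a_l\le(2-\delta)a_{l+1}+2$, and hence
$$
a_0\le(2-\delta)^l(a_l+3)=2^{l\beta_K}(a_l+3). \tag{8}
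$$

*Step 3: the last level.* Applying (3) successively to the intervals of length $2^{-l}$ gives, for each fixed $r$,
$$
\mathbb E\exp\Big(\frac{2^l}{4K^2}\sum_{|I|=2^{-l}}\|Z_I(r)\|^2\Big)\le3^{2^l}.
$$
Sum over $r$ and apply Jensen's inequality:
$$
a_l\le\mathbb E\max_r\sum_{|I|=2^{-l}}\|Z_I(r)\|^2\le4K^2\big(2^{-l}\log n+\log3\big).
$$
Take the least $l\ge0$ with $2^l\ge\log(en)$. Then $a_l\le9K^2$, and (8) finishes the proof. ∎

**Proof of Theorem 2(i).** We may assume that $\mathbb E\langle N\rangle_T<\infty$ and $0=t_0\le t_1\le\dots\le t_n$. The variables
$$
d_k=\int_{(t_{k-1},t_k]}S(t_k-s)\,dN_s
$$
are martingale differences, and
$$
Y_{t_r}=\sum_{k\le r}S_{rk}d_k,\qquad \sum_k\mathbb E\|d_k\|^2\le K^2\,\mathbb E\langle N\rangle_T .
$$

Let $W$ be a real Brownian motion on another probability space. Sampling successively from the regular conditional laws of the $d_k$, we construct variables
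$$
\tilde d_k=f_k(\tilde d_1,\dots,\tilde d_{k-1},W_k-W_{k-1})
$$
with the same joint law as $(d_k)$. They satisfy $\mathbb E[\tilde d_k\mid\mathcal F^W_{k-1}]=0$. The martingale $\tilde N_t=\mathbb E[\sum_k\tilde d_k\mid\mathcal F_t^W]$ is continuous, because the filtration is Brownian. Also $\tilde N_k-\tilde N_{k-1}=\tilde d_k$.

Form $Z$ from $\tilde N$ as in Lemma 6, and view it in $G^n$ with the maximum norm. Then $Z_n$ has the law of $(Y_{t_r})_{r\le n}$. By Lemma 6 and scaling, Lemma 5 applies on $[0,n]$ with $V=CK^2\log^{\beta_K}(en)\langle\tilde N\rangle$. Take $p=2$ and use $\mathbb E\langle\tilde N\rangle_n=\sum_k\mathbb E\|d_k\|^2$. ∎

## 4. Continuous time

If $N$ is square-integrable and $s<t$, then
$$
\mathbb E\|Y_t-Y_s\|^2\le K^2\,\mathbb E\|(S(t-s)-1)N_T\|^2+K^2\,\mathbb E(\langle N\rangle_t-\langle N\rangle_s).
$$
So $t\mapsto Y_t$ is continuous in $L^2$ outside a countable set. Its left-endpoint step approximations converge in $L^2(\mathbb P\otimes m;G)$ to a predictable process that equals $Y_t$ a.s. for $m$-almost every $t$. We use this representative in time integrals. Localization provides one for general $N$.

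Put $\Lambda_{-1}=0$ and $\Lambda_k=2^{2^k}$ for $k\ge0$. For $f\ge0$, write $f_k=f1_{\{\Lambda_{k-1}<f\le\Lambda_k\}}$. If $\|f\|_\Phi\le1$, then
$$
f_k\le\Lambda_k,\qquad \int f_k\,dm\le c_k:=3\cdot2^{-k\beta}. \tag{9}
$$

**Proof of Theorem 2(ii).** Let $n_k=\lceil\Lambda_k/c_k\rceil$, so that $\log(en_k)\le C2^k$. Fix $\omega$. By (9), for every Borel set $E$,
$$
\int_Ew_k\,dm\le c_k\min\{1,n_km(E)\}\le2c_k\big(1-(1-m(E))^{n_k}\big).
$$
Apply this to $E=\{t:\|Y_t\|^2>s\}$ and integrate over $s>0$. This gives
$$
\int w_k\|Y\|^2dm\le2c_k\int\max_{i\le n_k}\|Y_{t_i}\|^2\,m(dt_1)\cdots m(dt_{n_k}).
$$
By Fubini's theorem and part (i), the expectation of the right side is at most $C2^{-k(\beta-\beta_K)}\mathbb E\langle N\rangle_T$. Sum over $k$. ∎

For (iii) we must control the convolution between grid points. Let $\mathcal D_a$ be the partition of $(0,T]$ into $2^a$ half-open intervals of equal $m$-measure. Let $\mathbb T_a$ be the set of their endpoints. The set $\mathbb T=\bigcup_a\mathbb T_a$ is dense in $[0,T]$.

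**Lemma 7.** *If $d\langle N\rangle\le\Lambda\,dm$ for a constant $\Lambda>0$, then for every integer $a\ge0$,*
$$
\Big\|\sup_{t\in\mathbb T}\|Y_t\|\Big\|_2\le C(1+a)^{\beta_K/2}\|N_T\|_2+C\Lambda^{1/2}2^{-a/4}.
$$

*Proof.* The increments need not have fourth moments. We use products of adjacent increments instead, an idea due to Chentsov; see [12, §10].

Put $|x|_t=\sup_{0\le v\le T-t}\|S(v)x\|$. Then $\|x\|\le|x|_t\le K\|x\|$ and $|S(t-s)x|_t\le|x|_s$. For $I=(s,t]$, define
$$
d(I)=\Big|\int_IS(t-v)\,dN_v\Big|_t .
$$
The function $d$ is subadditive on adjacent intervals. Write $\mathbb E_I$ for conditional expectation at the left endpoint of $I$, and put $L=K^2\Lambda^{1/2}$. Then $\mathbb E_I\,d(I)^2\le L^2m(I)$.

Fix $n>a$. For $I=(s,t]\in\mathcal D_0\cup\dots\cup\mathcal D_n$, put
$$
d^*(I)=\max_{v\in I\cap\mathbb T_n}d((s,v]).
$$
If $I\notin\mathcal D_n$ has halves $I_-$ and $I_+$, put $e(I)=\min\{d(I_-),d^*(I_+)\}$. Subadditivity and the inequality $d(I_-)\le d^*(I_-)$ give
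$$
d^*(I)\le\max\{d^*(I_-),\,d(I_-)+d^*(I_+)\}\le\max\{d^*(I_-),d^*(I_+)\}+e(I).
$$
By iteration, for $I\in\mathcal D_j$,
$$
d^*(I)\le\max_{J\in\mathcal D_n,\,J\subset I}d(J)+\sum_{b=j}^{n-1}\ \max_{J\in\mathcal D_b,\,J\subset I}e(J). \tag{10}
$$

Let $\Gamma$ be the least constant such that $\mathbb E_I\,d^*(I)^2\le\Gamma^2L^2m(I)$ a.s. for all these intervals. It is finite, since $\mathbb T_n$ is finite. Conditioning at the point that separates $J_-$ from $J_+$ gives
$$
\mathbb E_J\,e(J)^4\le\mathbb E_J\big[d(J_-)^2d^*(J_+)^2\big]\le\Gamma^2L^4m(J)^2 . \tag{11}
$$
In (10), bound the first maximum by an $\ell^2$ sum and the others by $\ell^4$ sums. We get
$$
\big(\mathbb E_I\,d^*(I)^2\big)^{1/2}\le L2^{-j/2}+\sqrt\Gamma\,L\sum_{b\ge j}2^{-(j+b)/4}\le(1+7\sqrt\Gamma)\,L2^{-j/2}.
$$
Thus $\Gamma\le1+7\sqrt\Gamma$. So $\Gamma\le64$, independently of $n$.

Now take the maximum of (10) over $I\in\mathcal D_a$. Use (11) and the bound $\sum_{J\in\mathcal D_n}\mathbb E\,d(J)^2\le K^4\|N_T\|_2^2$. This gives
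$$
\Big\|\max_{I\in\mathcal D_a}d^*(I)\Big\|_2\le K^2\|N_T\|_2+8L\sum_{b\ge a}2^{-b/4}.
$$
Finally,
$$
\max_{t\in\mathbb T_n}\|Y_t\|\le K\max_{t\in\mathbb T_a}\|Y_t\|+\max_{I\in\mathcal D_a}d^*(I).
$$
Apply Theorem 2(i) to $\mathbb T_a$ and let $n\to\infty$. ∎

**Proof of Theorem 2(iii).** Suppose first that $\|\rho\|_\Phi\le1$ a.s. Then $N=\sum_kN^k$ in $L^2$, where
$$
N^k=\int1_{\{\Lambda_{k-1}<\rho\le\Lambda_k\}}\,dN .
$$
Apply Lemma 7 to $N^k$ with $\Lambda=\Lambda_k$ and $a=2^{k+2}$. By (9),
$$
\Big\|\sup_{\mathbb T}\|S\diamond N^k\|\Big\|_2\le C2^{-k(\beta-\beta_K)/2}+C\Lambda_k^{-1/2}.
$$
This is summable in $k$. By scaling, if $\|\rho\|_\Phi\le c$ a.s., then $\mathbb E\sup_{\mathbb T}\|Y\|^2\le Cc$.

For the general statement, we may stop when $\|\rho1_{[0,t]}\|_\Phi$ reaches a given level and then use Fatou's lemma. So assume that $\|\rho\|_\Phi$ is bounded. By the previous paragraph, Lemma 5 applies to
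$$
Z_t=\Big(\int_{(0,t\wedge r]}S(r-s)\,dN_s\Big)_{r\in\mathbb T_n},\qquad V_t=C\|\rho1_{[0,t]}\|_\Phi ,
$$
where $Z$ carries the maximum norm. Here $\|\Delta Z\|\le K\|\Delta N\|$. Letting $n\to\infty$ gives the asserted inequality with the supremum taken over $\mathbb T$. Since $\mathbb E\sup_t\|\Delta N_t\|^2\le\mathbb E\langle N\rangle_T\le\mathbb E\|\rho\|_\Phi$, we also get
$$
\mathbb E\sup_{\mathbb T}\|Y\|^2\le C\,\mathbb E\|\rho\|_\Phi . \tag{12}
$$

It remains to construct the version. For large $k$, let $L_k=k(k-A)^{-1}$. These operators are uniformly bounded and converge strongly to the identity, and each $AL_k$ is bounded. By the stochastic Fubini theorem, $Y^k=S\diamond(L_kN)$ has the version
$$
Y^k_t=L_kN_t+\int_0^tS(t-s)AL_kN_s\,ds .
$$
So $Y^k-L_kN$ is continuous.

The density $\rho^{(k)}$ of $\langle N-L_kN\rangle$ is bounded by a fixed multiple of $\rho$, and
$$
\mathbb E\int\rho^{(k)}dm=\mathbb E\|N_T-L_kN_T\|^2\to0 .
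$$
Along a subsequence, $\rho^{(k)}\to0$ almost everywhere. Dominated convergence then gives $\mathbb E\|\rho^{(k)}\|_\Phi\to0$.

By (12), this subsequence of $(Y^k)$ is Cauchy for the norm $\|\sup_t\|\cdot\|\|_2$. Its limit is a càdlàg version of $Y$. By Doob's inequality, $L_kN\to N$ in the same norm, so $Y-N$ is continuous. For this version, the suprema over $\mathbb T$ and over $[0,T]$ agree. ∎

## 5. Proof of Theorem 1

**Step 0: measurable paths.** Fix an $\omega$ at which (L) holds and $\|\ell\|_\Phi<\infty$. We claim that for all Borel paths $x,y$ and all Borel sets $E$,
$$
\kappa(E):=\int_{E\times U}\|F(t,u,x_t)-F(t,u,y_t)\|^2d\nu\le\int_E\ell\|x-y\|^2dm . \tag{13}
$$

Replacing $y$ by $x$ outside $E$, we may assume that $E$ is the whole interval. The measure $\kappa$ is a countable sum of finite measures, so it has the same null sets as some finite measure. By Lusin's theorem, there are increasing compact sets $C_n$ on which $x$ and $y$ are continuous and whose union carries $\kappa$.

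Extend $x|_{C_n}$ and $y|_{C_n}$ to continuous paths $\tilde x$ and $\tilde y$. Choose continuous functions $\chi_k\downarrow1_{C_n}$. Apply (L) to $\tilde x$ and $\tilde x+\chi_k(\tilde y-\tilde x)$, and let $k\to\infty$. This gives $\kappa(C_n)\le\int_{C_n}\ell\|x-y\|^2dm$. Letting $n\to\infty$ proves (13).

In particular, $\Theta(X)$ is well defined and depends only on the $\mathbb P\otimes m$-class of $X$.

**Step 1: bounded data.** Assume that $\|\ell\|_\Phi\le c$ and $\mathbb E(\|X_0\|^2+\Xi)<\infty$. Let $C_0$ be a constant valid both in Theorem 2(ii) and in the last assertion of Theorem 2(iii). Choose $\varepsilon>0$ with
$$
\sqrt{C_0\varepsilon}+K\varepsilon\le\tfrac14 .
$$
There is an integer $n_0=n_0(c,\varepsilon)$ with $\int\Phi(\ell/\varepsilon)\,dm<n_0$ a.s. Put
$$
\tau_j=\inf\Big\{t:\int_0^t\Phi(\ell/\varepsilon)\,dm\ge j\Big\}\wedge T,\qquad I_j=(\tau_{j-1},\tau_j].
$$
The intervals $I_1,\dots,I_{n_0}$ partition $(0,T]$, and
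$$
\int_{I_j}\ell\,dm\le\|\ell1_{I_j}\|_\Phi\le\varepsilon .
$$

Let $\mathcal V$ be the Banach space of predictable processes with $\mathbb E\int\ell\|X\|^2dm<\infty$. Give it the equivalent norm
$$
\|X\|_{\mathcal V}=\sum_{j=1}^{n_0}2^{-j}[X]_j,\qquad [X]_j^2=\mathbb E\int_{I_j}\ell\|X\|^2dm .
$$
By Theorem 2(ii), $\|\Theta(0)\|_{\mathcal V}^2\le C\,\mathbb E(\|X_0\|^2+\Xi)$.

For $X,X'\in\mathcal V$, write $\Theta(X)-\Theta(X')=\sum_iD_i$, where $D_i$ comes from restricting both integrals to $I_i$. Then $[D_i]_j=0$ for $j<i$. For $j\ge i$ we estimate the two parts of $D_i$ separately.

* The drift part is bounded, uniformly in time, by $K\sqrt\varepsilon\,\big(\int_{I_i}\ell\|X-X'\|^2dm\big)^{1/2}$. Its seminorm $[\cdot]_j$ is therefore at most $K\varepsilon[X-X']_i$.
* By (13), the martingale driving the stochastic part has expected bracket at most $[X-X']_i^2$. Theorem 2(ii), with $w=\ell1_{I_j}/\varepsilon$, bounds the seminorm of this part by $\sqrt{C_0\varepsilon}\,[X-X']_i$.

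Thus $[D_i]_j\le\frac14[X-X']_i$, and
$$
\|\Theta(X)-\Theta(X')\|_{\mathcal V}\le\frac14\sum_i[X-X']_i\sum_{j\ge i}2^{-j}\le\frac12\|X-X'\|_{\mathcal V}. \tag{14}
$$
So $\Theta$ has a unique fixed point in $\mathcal V$, of norm at most $2\|\Theta(0)\|_{\mathcal V}$. This gives the first estimate in (c).

**Step 2: paths for bounded data.** Assume also the condition in (b). Use the space of adapted càdlàg processes with $\mathbb E\sup_t\|X_t\|^2<\infty$. Norm it as above, but with
$$
[X]_j^2=\mathbb E\sup_{t\in I_j}\|X_t\|^2,\qquad \sup\emptyset=0 .
$$
Consider the map $X\mapsto\Theta(X_-)$. By Theorem 2(iii), $\Theta(0)$ belongs to this space, with squared norm at most $C\,\mathbb E(1+\|X_0\|^2+\Xi)$.

The drift part of $D_i$ is continuous and bounded by $K\varepsilon\sup_{I_i}\|X-X'\|$. By (13), the martingale driving the stochastic part has a bracket density $\rho$ with
$$
\|\rho\|_\Phi\le\varepsilon\sup_{I_i}\|X-X'\|^2 .
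$$
Theorem 2(iii) shows that $D_i$ has a càdlàg version and that $[D_i]_j\le\frac14[X-X']_i$. So (14) holds in this space too.

If $X$ is the fixed point, then $X_-=X$ almost everywhere, and so $X_-$ is the solution found in Step 1. This proves (b) for bounded data, and the second estimate in (c).

**Step 3: localization.** The processes
$$
\|\ell1_{[0,t]}\|_\Phi,\qquad \int_0^t\|B(s,0)\|\,dm,\qquad \int_{(0,t]\times U}\|F(s,u,0)\|^2d\nu
$$
are predictable and càdlàg, hence locally bounded. Choose increasing stopping times $\sigma_n$ that bound them, with $\mathbb P(\sigma_n=T)\to1$ and $\sigma_n=0$ on $\{\|X_0\|>n\}$.

Replace $X_0$ by $X_01_{\{\|X_0\|\le n\}}$. After $\sigma_n$, replace $B$ and $F$ by $0$, and $\ell$ by $1$. Step 1 applies to these data and gives a contraction $\Theta_n$ with fixed point $X^n$.

Suppose that $X$ and $X'$ both solve (1) on a stochastic interval $(0,\sigma]$. Let $\sigma'$ be the minimum of $\sigma$, $\sigma_n$, and the time at which $\int_0^t\ell(\|X\|^2+\|X'\|^2)\,dm$ reaches $n$. Then $1_{(0,\sigma']}X$ and $1_{(0,\sigma']}X'$ are fixed points of the contraction $1_{(0,\sigma']}\Theta_n$, so they coincide. Letting $n\to\infty$ gives $X=X'$ on $(0,\sigma]$.

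This proves uniqueness, and it shows that $X^{n+1}=X^n$ on $(0,\sigma_n]$. The $X^n$ therefore patch together to a solution $X$. On $\{\sigma_n=T\}$ we have $\Theta(X)_t=\Theta_n(X^n)_t$ a.s. for every $t$. So (b) follows from Step 2. ∎

## 6. Proof of Theorem 3

As in [3], we use a semigroup that is diagonal in a conditional trigonometric basis. Our integrand is explicit. It excites one mode at a time, and waits for that mode to decay whenever its sign is negative.

Fix $0\le\beta<1$, and choose $\varepsilon>0$ with $\alpha:=\beta+2\varepsilon<1$. Constants in this section may depend on these parameters.

**The semigroup.** Let $G_0$ be the closed span of the functions $e_k(\theta)=e^{ik\theta}$, $k\ge1$, in $L^2((-\pi,\pi),|\theta|^{-\alpha}d\theta)$. By Babenko's theorem [13], $(e_k)$ is a Schauder basis of $G_0$. Thus its partial sum projections $P_n$ are uniformly bounded. Define
$$
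S(z)=\sum_{k\ge1}\big(e^{-4^kz}-e^{-4^{k+1}z}\big)P_k,\qquad \operatorname{Re}z>0 .
$$
The coefficients have $\ell^1$ norm at most $|z|/\operatorname{Re}z$, and $S(z)e_k=e^{-4^kz}e_k$. So $S$ is a bounded analytic $C_0$-semigroup. From now on we regard $G_0$ as a real Hilbert space.

Define the functionals
$$
\phi_n(f)=n\operatorname{Re}\int_0^{1/n}(P_nf)(\theta)\,d\theta .
$$
Direct integration and the Cauchy–Schwarz inequality give
$$
\tfrac12\le\phi_n(e_k)\le1\quad(k\le n),\qquad \|\phi_n\|^2\le Cn^{1-\alpha}. \tag{15}
$$

**The integrand.** Let $W$ be a real Brownian motion. Put $s_1=0$, and define recursively
$$
I_k=(s_k,s_k+4^{-k}],\qquad \xi_k=2^k\int_{I_k}e^{-4^k(s_k+4^{-k}-s)}\,dW_s,\qquad s_{k+1}=s_k+4^{-k}\big(1+1_{\{\xi_k<0\}}\big).
$$
The $s_k$ are stopping times bounded by $2/3$. By the strong Markov property, the $\xi_k$ are i.i.d. centered Gaussian variables. Hence the variables
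$$
\eta_k=\xi_k\exp(-1_{\{\xi_k<0\}})
$$
are i.i.d., have all moments, and have mean $\bar\eta>0$.

For $0<\gamma<1$, let
$$
b_k=k^{-(1+\gamma)/2},\qquad g=\sum_kb_k2^k1_{I_k}e_k,\qquad Y=S\diamond(g\cdot W).
$$
Since $\|e_k\|$ does not depend on $k$, the integral $\int_0^1\|g\|^2dt$ is a finite constant.

**Growth of $Y$.** For $t\in I_{n+1}$ and $k\le n$, the continuous version of the $k$th coordinate of $Y_t$ equals
$$
b_k\eta_ke^{-4^k(t-s_{k+1})},\qquad\text{where }\ 0\le4^k(t-s_{k+1})\le\tfrac23 .
$$
Therefore
$$
\Sigma_n:=4^{n+1}\int_{I_{n+1}}\phi_n(Y_t)\,dt=\sum_{k\le n}b_k\eta_kw_{kn},
$$
where $w_{kn}\in[1/(2e),1]$ depends only on $\xi_{k+1},\dots,\xi_n$.

Replacing each $\eta_k$ by $\bar\eta$ gives a sum that is at least $cn^{(1-\gamma)/2}$. The remainder, $\sum_{k\le n}b_k(\eta_k-\bar\eta)w_{kn}$, is a sum of martingale differences when read from $k=n$ down to $k=1$. Since $\sum b_k^2<\infty$, Burkholder's inequality bounds it in every $L^q$, uniformly in $n$.

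Choose $q>2/(1-\gamma)$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\Sigma_n\ge\frac c2n^{(1-\gamma)/2}$ for all large $n$. By (15), it follows that almost surely, for all large $n$,
$$
4^{n+1}\int_{I_{n+1}}\|Y_t\|^2dt\ \ge\ \frac{\Sigma_n^2}{\|\phi_n\|^2}\ \ge\ c'\,n^{\alpha-\gamma}. \tag{16}
$$

**Failure of (b).** Take $\gamma=\beta+\varepsilon$ and $\ell=1+\|g\|^2$. Then
$$
\int_0^1\Phi(\ell)\,dt\le C+C\sum_kk^{-1-\gamma}k^\beta<\infty,
$$
with a deterministic bound. So the equation $dY=AY\,dt+g\,dW$, $Y_0=0$, satisfies (L) and the condition in (b).

Each $\phi_n(Y)$ has a continuous version. Hence $\sup_{t\in\mathbb Q\cap[0,1]}\|Y_t\|\ge\Sigma_n/\|\phi_n\|$ a.s. for every $n$. Since $\alpha-\gamma=\varepsilon$, (16) shows that this supremum is infinite almost surely. Thus every version of the solution is almost surely unbounded.

**Failure of (a).** Take $\gamma=\varepsilon$ and
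$$
\ell=1+\sum_kk^{-1-\beta-\varepsilon}4^k1_{I_k}.
$$
Again $\int_0^1\Phi(\ell)\,dt$ has a deterministic bound. On $G_0\oplus\mathbb R$, with the analytic semigroup $S\oplus1$, consider
$$
dy_t=Ay_t\,dt+g_t\,dW_t,\qquad dz_t=\sqrt{\ell_t}\,\|y_t\|\,dW_t,\qquad (y_0,z_0)=0 .
$$
This system satisfies (L), with $\Xi$ constant. Any solution must have $y=Y$ almost everywhere. But by (16), almost surely there is an $n_1$ such that
$$
\int_0^1\ell_t\|Y_t\|^2dt\ge c\sum_{n\ge n_1}n^{-1-\beta-\varepsilon}\,n^{\alpha-\varepsilon}=c\sum_{n\ge n_1}\frac1n=\infty .
$$
So the stochastic integral in the equation for $z$ does not exist, and the system has no solution. ∎
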